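\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defi}[1]{\textsf{#1}}

\begin{document}
\title{An elementary proof of Murphy's Law for Hilbert function strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erman proved that the schemes parametrizing homogeneous zero-dimensional ideals with a fixed Hilbert function have arbitrary singularities. His proof rests on Vakil's theorem for surfaces, and through it on Mn\"ev's universality theorem. We give a direct proof over $\ZZ$ that uses only linear algebra and the lifting criterion for smoothness. It also shows that Hilbert functions of the form $(1,n,h_2,h_3)$ suffice.
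\end{abstract}
\maketitle

\section{Introduction}
A class of moduli spaces satisfies Murphy's Law, in the sense of Vakil~\cite{vakil}, if it exhibits every singularity of finite type over $\ZZ$ up to smooth equivalence. Here a \defi{singularity of finite type over $\ZZ$} is the completed local ring of a finitely generated ring at a prime, and \defi{smooth equivalence} is generated by identifying the singularity at a point with the singularity at its image under a smooth morphism.

For the Hilbert scheme of points, Jelisiejew~\cite{jelisiejew} proved Murphy's Law up to retraction. He builds on a theorem of Erman~\cite{erman} about the \defi{punctual Hilbert function strata}, the schemes $\cH_h$ that parametrize homogeneous ideals whose quotient has a given, finitely supported, Hilbert function $h$. We reprove Erman's theorem, which is the first assertion below.

\begin{thm}\label{thm}
Every singularity of finite type over $\ZZ$ is smoothly equivalent to a singularity of some punctual Hilbert function stratum $\cH_h$. Moreover, one can take $h=(1,n,h_2,h_3)$.
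\end{thm}

\noindent No shorter Hilbert function will do: the stratum for $(1,n,h_2)$ is a Grassmannian.

Erman truncates the ideal of a projective surface and applies the comparison theorem of Piene and Schlessinger~\cite{ps}. The surface is supplied by~\cite{vakil}, where it is built as an abelian cover of a blown-up plane, starting from the scheme-theoretic form of Mn\"ev's theorem~\cite{mnev,lafforgue,lv}. We use none of these results. That route does have the advantage of working in five variables (see~\cite[\S1]{jelisiejew}), whereas we bound the degree and let the number of variables grow.

Our construction starts from spaces of linear forms $P_1,\dots,P_s$. We introduce two new variables $u_i,v_i$ for each of them and take the ideal
\[
\langle u_iP_i,\ v_iP_i : 1\le i\le s\rangle+\mathfrak m^4,
\]
where $\mathfrak m$ is generated by all the variables. The obvious linear syzygies force the quadrics to remain products under deformation, and the Hilbert function in degree three then holds each $\dim(P_i+P_j)$ fixed. So deforming the ideal amounts to moving the $P_i$ while preserving these dimensions. Such conditions can express that three points of a plane are collinear, and collinearity can express the equation $d=ab+c$.

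Several of the ideas have precedents. Truncating by a power of $\mathfrak m$ comes from~\cite{erman}. Encoding arithmetic by collinearity goes back to von Staudt and underlies~\cite{mnev,lafforgue,lv}, and we pass from points to a subspace by the correspondence of Gelfand and MacPherson (see~\cite{ggms}). Our version is short because the points may collide modulo a prime; preventing this is the main difficulty in~\cite{lv}. Payne~\cite{payne} and Schmiermann~\cite{schmiermann} record incidences in the graded pieces of sheaves, but their deformations are required to be equivariant for a larger torus. Auxiliary variables are used to control deformations in~\cite{jelisiejew}, through a different ideal.

Notation and standard facts are collected in \S\ref{sec:defns}. We compare ideals with arrangements of subspaces in \S\ref{sec:ideals}, and we prove Theorem~\ref{thm} in \S\ref{sec:rings}.

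\section{Background on strata and lifts}\label{sec:defns}
Let $S$ be a standard graded polynomial ring over $\ZZ$ in $n$ variables. For a ring $B$, write $S_B=S\otimes B$. The set $\cH_h(B)$ consists of the graded ideals $I\subseteq S_B$ such that $(S_B/I)_d$ is locally free of rank $h_d$ for all $d$~\cite{hs}. Thus $\cH_h$ is the closed subscheme of a finite product of Grassmannians over $\ZZ$ given by the conditions $S_1I_d\subseteq I_{d+1}$. The group $\GL_n$ acts on it by linear changes of variables.

Throughout, $B'\to B$ is a \defi{small extension}: a surjection of local Artin rings whose kernel is generated by an element $\eps\neq0$ killed by the maximal ideal. We write $\kk$ for the residue field, which is arbitrary, and use a bar for reduction to $\kk$. Note that $\eps^2=0$, and that for a free $B'$-module $M$, multiplication by $\eps$ identifies $M\otimes\kk$ with the kernel of $M\to M\otimes B$. A \defi{lift} of an object over $B$ is an object of the same kind over $B'$ that reduces to it. We use two standard facts.
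\begin{itemize}
\item A morphism $Y\to Z$ of schemes of finite type over $\ZZ$ is smooth if, for every small extension, $Y(B')\to Y(B)\times_{Z(B)}Z(B')$ is surjective~\cite[Tag 02HX]{stacks}.
\item Over a local ring, a map of finite free modules that is injective over the residue field is split injective. In particular, nested direct summands of the same rank in a finite free module are equal.
\end{itemize}

Let $W$ be a finite free $\ZZ$-module. An \defi{arrangement} over a ring $B$ is a tuple $P=(P_1,\dots,P_s)$ of submodules of $W_B$ such that $P_1=W_B$ and $W_B/(P_i+P_j)$ is free for all $i,j$, including $i=j$. These quotients commute with base change. So a ring map $\varphi\colon B\to C$ gives an arrangement $P_\varphi$ over $C$, and passing to a lift does not change the rank of any $P_i+P_j$.

\section{The ideal of an arrangement}\label{sec:ideals}
From now on $S=(\Sym W)[u_1,v_1,\dots,u_s,v_s]$, so $n=\operatorname{rank}W+2s$. For an arrangement $P$ over $B$, define ideals of $S_B$ by
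\[
J(P)=\langle u_iP_i,\ v_iP_i: 1\le i\le s\rangle,\qquad I(P)=J(P)+\mathfrak m^4.
\]
For a monomial $\mu$ in the $u_i$ and $v_i$, let $P_\mu$ be the sum of those $P_i$ for which $u_i$ or $v_i$ divides $\mu$. Collecting the coefficients of each $\mu$ gives a decomposition of $\Sym W_B$-modules
\begin{equation}\label{eqn:sum}
S_B/J(P)=\bigoplus_\mu\ \mu\cdot\Sym(W_B/P_\mu).
\end{equation}
If $\deg\mu\le2$ then $W_B/P_\mu$ is free, and if $\deg\mu=3$ then only $B\mu$ survives modulo $\mathfrak m^4$. Hence $I(P)\in\cH_h(B)$ for some $h=(1,n,h_2,h_3)$. The construction commutes with base change and with the action of $\GL(W_B)\subseteq\GL_n(B)$.

We will show that every lift of $I(P)$ again comes from an arrangement. The only computation needed is the following.

\begin{lemma}\label{lem}
Let $P$ be an arrangement over $\kk$ and let $A=S_\kk/J(P)$. Fix $i$ and write $u=u_i$, $v=v_i$. Suppose that linear maps $F,G\colon P_i\to A_2$ satisfy
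\begin{equation}\label{eqn:syz}
vF(p)=uG(p),\qquad qF(p)=pF(q),\qquad qG(p)=pG(q)
\end{equation}
for all $p,q\in P_i$. Then there are $\alpha,\gamma\in A_1$ and a linear map $\beta\colon P_i\to A_1$ with
\[
F(p)=\alpha p+u\beta(p),\qquad G(p)=\gamma p+v\beta(p).
\]
\end{lemma}

\begin{proof}
The generators of $J(P)$ that involve $u$ or $v$ vanish modulo $P_i$, so $A/P_iA$ is a polynomial ring in $u,v$ over a subring. The first equation in \eqref{eqn:syz}, applied to a basis of $P_i$, therefore gives a linear map $\beta$ with $F\equiv u\beta$ and $G\equiv v\beta$ modulo $P_iA$. Since $uP_i=vP_i=0$ in $A$, subtracting $(u\beta,v\beta)$ preserves \eqref{eqn:syz}. So we may assume that $F$ and $G$ take values in $P_iA$. By symmetry it remains to show that $F$ is multiplication by some $\alpha\in A_1$.

We do this in each summand of \eqref{eqn:sum}. Let $D$ be the polynomial ring $\Sym(W_\kk/P_\mu)$, and let $f\colon P_i\to P_iD$ be the corresponding component of $F$. If $P_iD=0$ then $f=0$. Otherwise choose $p\in P_i$ whose image in $D$ is nonzero, and hence prime. Write $f(p)=\sum c_jq_j$ with $c_j\in D$ and $q_j\in P_i$. Then
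\[
f(p)^2=\sum c_jq_jf(p)=p\sum c_jf(q_j),
\]
so $f(p)=\alpha_\mu p$ for some $\alpha_\mu\in D$ of degree $1-\deg\mu$. Cancelling $p$ from $pf(q)=qf(p)$ gives $f(q)=\alpha_\mu q$ for all $q\in P_i$. Take $\alpha=\sum\mu\alpha_\mu$.
\end{proof}

\begin{prop}\label{prop:ideals}
Let $B'\to B$ be a small extension and let $P$ be an arrangement over $B$. Every lift $I'\in\cH_h(B')$ of $I(P)$ has the form $g\cdot I(P')$, where $P'$ is an arrangement lifting $P$ and $g\in\GL_n(B')$ lifts the identity.
\end{prop}

\begin{proof}
Put $A'=S_{B'}/I'$, a free $B'$-module, and $A=A'\otimes\kk$. In degrees at most three, $A$ agrees with $S_\kk/J(\bar P)$, so \eqref{eqn:sum} and Lemma~\ref{lem} apply to it in those degrees. Also $A'_1=(S_{B'})_1$.

We first show that the quadrics remain products. Fix $i$, and let $L\subseteq W_{B'}$ be the span of any lift of a basis of $P_i$. For $p\in L$, the elements $u_ip$ and $v_ip$ of $A'$ vanish over $B$. Hence
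\[
u_ip=\eps F(\bar p),\qquad v_ip=\eps G(\bar p)\qquad\text{in }A'
\]
for linear maps $F,G\colon\bar P_i\to A_2$. These satisfy \eqref{eqn:syz} because $A'$ is commutative. With $\alpha,\beta,\gamma$ as in Lemma~\ref{lem}, we get
\[
(u_i-\eps\alpha)\bigl(p-\eps\beta(\bar p)\bigr)=(v_i-\eps\gamma)\bigl(p-\eps\beta(\bar p)\bigr)=0\qquad\text{in }A'.
\]
So for each $i$ we have linear forms $u_i',v_i'$ lifting $u_i,v_i$, and a direct summand $P_i'\subseteq A_1'$ lifting $P_i$, with $u_i'P_i'+v_i'P_i'\subseteq I'$. Since $P_1=W_B$, after a change of variables lifting the identity we may assume that $u_i'=u_i$ and $v_i'=v_i$ for all $i$, and that $P_1'=W_{B'}$.

Next we show that $P'$ is an arrangement. Fix $i,j$. Choose elements of $P_i'+P_j'$ that reduce to a basis of $\bar P_i+\bar P_j$; they span a direct summand $N$ of $A_1'$. Multiplication by $u_iu_j$ kills $P_i'+P_j'$, so it induces a map of free modules
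\[
A_1'/N\longrightarrow A_3'.
\]
By \eqref{eqn:sum}, the kernel of $u_iu_j\colon A_1\to A_3$ is exactly $\bar P_i+\bar P_j$. The displayed map is thus injective over $\kk$, hence injective. Therefore $P_i'+P_j'=N$. For $j=1$, the summand $N$ contains $W_{B'}$ and has the same rank, so $P_i'\subseteq W_{B'}$. Every $P_i'+P_j'$ is now a direct summand of $W_{B'}$, as required.

Finally, $I(P')\subseteq I'$, and both ideals lie in $\cH_h(B')$. So they are equal.
\end{proof}

\section{Strata with a prescribed singularity}\label{sec:rings}
Fix a nonzero finitely generated ring $R$. Present it as a quotient of $\ZZ[t_1,\dots,t_m]$ by finitely many relations $f_j^+=f_j^-$, where the $f_j^\pm$ have nonnegative coefficients. Build each $f_j^\pm$ from $0,1,t_1,\dots,t_m$ by successive sums and products. Let $T\subseteq R$ be the finite set of images of all polynomials that appear, including $0,1,t_1,\dots,t_m$. It has the following property.
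\begin{itemize}
\item[$(*)$] Let $a\mapsto a'$ be a map from $T$ to a ring $C$ such that $0'=0$, $1'=1$, and $d'=a'b'+c'$ whenever $a,b,c,d\in T$ satisfy $d=ab+c$. Then it extends to a ring map $R\to C$.
\end{itemize}
Indeed, by induction, the substitution $t_i\mapsto t_i'$ sends each polynomial that appeared to $a'$, where $a$ is its image in $R$. In particular it sends $f_j^+$ and $f_j^-$ to the same element.

Now consider the finite set of vectors
\[
Q=\{(a,b,1),\ (1,a,0),\ (0,1,0)\ :\ a,b\in T\}\subseteq R^3.
\]
It contains the standard basis $e_1,e_2,e_3$ and the vector $e_0=(1,1,1)$. Let $W$ be free on variables $w_q$ for $q\in Q$, and let $K$ be the kernel of the surjection $W_R\to R^3$ sending $w_q$ to $q$. For $\sigma\subseteq Q$, let $W_\sigma\subseteq W_R$ be spanned by the $w_q$ with $q\in\sigma$. Call $\sigma$ \defi{good} if $R^3/\langle\sigma\rangle$ is free. For example, $Q$ and all of its one-element subsets are good.

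Let $P$ consist of $K$ and the $W_\sigma$ for all good $\sigma$, with $P_1=W_Q$. This is an arrangement over $R$, because $W_\sigma+W_\tau=W_{\sigma\cup\tau}$, $W_R/K\cong R^3$, and $W_R/(K+W_\sigma)\cong R^3/\langle\sigma\rangle$.

\begin{prop}\label{prop:rings}
Let $B'\to B$ be a small extension and let $\varphi\colon R\to B$ be a ring map. Every arrangement $P'$ lifting $P_\varphi$ has the form $g\cdot P_{\varphi'}$, where $\varphi'\colon R\to B'$ lifts $\varphi$ and $g\in\GL(W_{B'})$ lifts the identity.
\end{prop}

\begin{proof}
Write $K'$ and $W_\sigma'$ for the members of $P'$. Choose a generator $w_q'$ of each $W_{\{q\}}'$ lifting $w_q$; these form a basis of $W_{B'}$. If $\sigma$ is good and $q\in\sigma$, then the summands $W_\sigma'\subseteq W_\sigma'+W_{\{q\}}'$ have the same rank, so $w_q'\in W_\sigma'$. By rank, the $w_q'$ with $q\in\sigma$ span $W_\sigma'$.

Identify $W_{B'}/K'$ with $(B')^3$ using the basis $w_{e_1}',w_{e_2}',w_{e_3}'$. Let $\tilde q\in(B')^3$ be the class of $w_q'$, which lifts $\varphi(q)$. We may rescale each $w_q'$ by a unit lifting $1$. Rescale the three basis vectors so that $\tilde e_0=(1,1,1)$. Then rescale the remaining ones so that $\tilde q$ has last coordinate $1$ when $q=(a,b,1)$, and first coordinate $1$ when $q=(1,a,0)$.

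Collinearity is preserved, in the following sense. Suppose that $q_1,q_2\in Q$ form part of a basis of $R^3$ and that $q\in Q\cap\langle q_1,q_2\rangle$. Then $\sigma=\{q_1,q_2,q\}$ is good, so
\[
(B')^3/\langle\tilde q_1,\tilde q_2\rangle\longrightarrow (B')^3/\langle\tilde q_1,\tilde q_2,\tilde q\rangle=W_{B'}/(K'+W_\sigma')
\]
is a surjection of free modules of rank one. It is thus an isomorphism, and $\tilde q\in\langle\tilde q_1,\tilde q_2\rangle$. For $a,b\in T$ we deduce, in order:
\[
\begin{array}{lcl}
q=(a,a,1)\in\langle e_0,e_3\rangle &\Longrightarrow& \tilde q=(a',a',1)\text{ for some }a'\in B',\\[3pt]
q=(a,b,1)\in\langle(a,a,1),e_2\rangle\cap\langle(b,b,1),e_1\rangle &\Longrightarrow& \tilde q=(a',b',1),\\[3pt]
q=(1,a,0)\in\langle e_1,e_2\rangle\cap\langle(1,a,1),e_3\rangle &\Longrightarrow& \tilde q=(1,a',0).
\end{array}
\]
The first line defines a lift $a'$ of $\varphi(a)$, with $0'=0$ and $1'=1$. If $a,b,c,d\in T$ satisfy $d=ab+c$, then $(b,d,1)\in\langle(0,c,1),(1,a,0)\rangle$. Hence $(b',d',1)\in\langle(0,c',1),(1,a',0)\rangle$, which says that $d'=a'b'+c'$.

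By $(*)$, the map $a\mapsto a'$ extends to a ring map $\varphi'\colon R\to B'$. It lifts $\varphi$ because $T$ generates $R$, and $\tilde q=\varphi'(q)$ for all $q\in Q$. So the automorphism $g\colon w_q\mapsto w_q'$ carries $P_{\varphi'}$ to $P'$.
\end{proof}

The theorem follows by combining the two propositions.

\begin{proof}[Proof of Theorem~\ref{thm}]
Suppose that the given singularity is that of $R$ at a prime $\mathfrak p$. Let $P$ be the arrangement above, and let $h=(1,n,h_2,h_3)$ be the Hilbert function of $S_R/I(P)$. We claim that the morphism
\[
\Phi\colon\GL_n\times\Spec R\longrightarrow\cH_h,\qquad(g,\varphi)\longmapsto g\cdot I(P_\varphi)
\]
is smooth. Take a small extension $B'\to B$, a $B$-point $(g,\varphi)$, and a lift $I'$ of $g\cdot I(P_\varphi)$. Choose any lift $g'$ of $g$. By Propositions~\ref{prop:ideals} and~\ref{prop:rings},
\[
(g')^{-1}\cdot I'=g_1\cdot I(P')=g_1g_2\cdot I(P_{\varphi'}),
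\]
where $g_1,g_2$ lift the identity and $\varphi'$ lifts $\varphi$. Then $(g'g_1g_2,\varphi')$ lifts $(g,\varphi)$ and maps to $I'$, which proves the claim.

The projection $\GL_n\times\Spec R\to\Spec R$ is smooth as well. Hence the singularity of $R$ at $\mathfrak p$ is smoothly equivalent to that of $\cH_h$ at $z=\Phi(1,\mathfrak p)$.
\end{proof}

The equivalence involves no extension of residue fields. Indeed, $I(P_\varphi)$ determines $P_\varphi$ by \eqref{eqn:sum}, and the member $K_\varphi$ determines $\varphi$. So $\Phi(1,-)$ is a monomorphism, and $z$, $(1,\mathfrak p)$ and $\mathfrak p$ have the same residue field. In terms of complete local rings, the proof therefore gives
\[
\widehat{\cO}_{\cH_h,z}[[x_1,\dots,x_r]]\cong\widehat{R_{\mathfrak p}}[[y_1,\dots,y_{n^2}]]\qquad\text{for some }r\geq0.
\]

\end{document}
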